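\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\Var{\mathop{\rm Var}}
\def\dist{\mathop{\rm dist}}
\def\1{\mathbf{1}}
\newcommand{\findem}{\hfill$\blacksquare$\par\medskip}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}
\title{Specular points of Gaussian waves without the Longuet-Higgins approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We count the points at which a stationary Gaussian surface reflects light from a source to an observer, using the exact law of reflection. In every dimension, for a $\mathcal C^4$ surface with square summable correlations, this number satisfies a Central Limit Theorem if and only if its mean tends to infinity. The positions of the source and the observer are arbitrary, and grazing incidence is allowed. We find the order of the mean and of the variance, and their equivalents when one of the heights is large. On the line, the limit theorem of Aza\"{\i}s, Le\'on and Wschebor for the Longuet-Higgins approximation turns out to hold for the true count exactly when the heights satisfy $h_2-h_1=o(h_2^{3/4})$. For surfaces with finite range of dependence we also prove a Central Limit Theorem for the specular points that other waves do not hide.
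\end{abstract}

\section{Introduction}
A recurring problem in oceanography and optics is to count the points at which a random function satisfies a geometric constraint. Here the function is the height $W(x)$, $x\in\R^d$, of a stationary Gaussian surface, and the constraint is the law of reflection. Three counts have to be distinguished.

\begin{itemize}
\item \emph{The exact count.} A source and an observer are placed at points $P_j=(o_j,h_j)\in\R^d\times[0,\infty)$, $j=1,2$. For $X=(x,w)\in\R^{d+1}$ put $r_j=|P_j-X|$ and $e_j=(P_j-X)/r_j$. A point $X$ of the surface is \emph{specular} when $e_1+e_2$ is a non-zero normal vector at $X$. This vector is a positive multiple of $Q-X$, where
$$
Q=(q,\eta):=\frac{r_2P_1+r_1P_2}{r_1+r_2}.
$$
The condition therefore reads
\begin{equation}\label{exact}
\nabla W(x)=m(x,W(x)),\qquad m(x,w):=\frac{x-q}{s},\quad s:=\eta-w\neq0 .
\end{equation}
We write $S$ for the number of solutions. For $d=1$ and $o_1=o_2$ it is the variable $SP_1(\R)$ of Aza\"{\i}s, Le\'on and Wschebor \cite{ALW}, who gave an integral formula for its mean. We know of no published variance estimate or limit theorem for $S$.

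\item \emph{The approximate count.} For $o_1=o_2=0$, Longuet-Higgins \cite{LH} replaced $m$ by $kx$, where $k=\frac12(1/h_1+1/h_2)$. Let $SP_2$ be the number of solutions of $\nabla W(x)=kx$. For $d=1$, Theorems 7 and 8 of \cite{ALW} state that, as $k\to0$,
\begin{equation}\label{old}
\frac{SP_2-\mu/k}{\sqrt{\theta_0/k}}\Rightarrow N(0,1),\qquad \mu=\E|W''(0)|,\quad\theta_0=\lim k\Var SP_2 .
\end{equation}
They assume $\mathcal C^4$ paths, a compactly supported covariance and a bound on a fourth moment. For $d=2$ the same paper bounds the variance from above. Kratz and Le\'on \cite{KL} expanded $SP_2$ in Wiener chaos. The closest later work concerns critical points, that is $m=0$, in a growing domain. Central Limit Theorems for them are proved in \cite{EL,Nic,ADD}, and under square integrability of the covariance in \cite{AGLS,G}.

\item \emph{The visible count.} A specular point is actually seen only if no wave cuts either of its two rays. The optics literature treats this shadowing through approximate formulas for mean values, see Smith \cite{Sm}. It makes the count a non-local functional of $W$.
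\end{itemize}

This paper has three aims. 1) We prove that $S$ is asymptotically normal, in every dimension, as soon as $h_1+h_2+|o_1-o_2|\to\infty$ (Theorem \ref{main}). This is the whole range in which normality can hold. We keep the smoothness assumed in \cite{ALW}, drop the moment hypothesis, and allow the covariance to decay like $|x|^{-\beta}$ for any $\beta>d/2$. The exponent $d/2$ cannot be lowered. 2) We compute equivalents of the mean and variance (Theorem \ref{equiv}), and determine when (\ref{old}) holds for the true count (Corollary \ref{LHcor}). 3) We prove a Central Limit Theorem for the visible count (Theorem \ref{shadow}). This last result is less general: it needs a compactly supported covariance and excludes grazing incidence.

Equation (\ref{exact}) is non-linear in $W$ and singular on the segment $[P_1,P_2]$, which the surface may cross many times. Much of the work consists in obtaining estimates that are uniform in $P_1,P_2$ in spite of this.

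Section \ref{tools} lists the known results that we use. Section \ref{secmain} contains the main theorem. Section \ref{secLH} deals with large heights and with the Longuet-Higgins approximation, and Section \ref{secshadow} with shadowing.

\subsection*{Notation and hypotheses}
The field $W$ is centered, stationary and Gaussian, with covariance $\Gamma\not\equiv0$. For $v\in\Z^d$ let
$$
\rho(v)=\max_{|\alpha|\le4}\ \sup_{|x-v|_\infty\le1}|\partial^\alpha\Gamma(x)|.
$$
Our hypotheses are:
\begin{itemize}
\item[(H1)] $W$ has $\mathcal C^4$ paths and a spectral density $f$;
\item[(H2)] $\sum_v\rho(v)^2<\infty$.
\end{itemize}
The existence of $f$ is in fact a consequence of (H2). We call $W$ \emph{$\delta$-dependent} if $\Gamma(x)=0$ for $|x|\ge\delta$.

A non-zero compactly supported distribution has an entire Fourier transform, which is non-zero almost everywhere. Its value on $W$, when defined, therefore has positive variance. In particular $Z(x)=(W(x),\nabla W(x),\nabla^2W(x))$ has a density $p(z)$, where $z=(w,u,M)$ and the symmetric matrix $M$ has coordinates $M_{ij}$, $i\le j$. We write $p_1$ for the density of $\nabla W(0)$ and put $\mu=\E|\det\nabla^2W(0)|$.

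By symmetry we take $h_1\le h_2$, and we set
$$
H=1+h_2,\qquad R=H+|o_2-o_1|,\qquad V=RH^{d-1},\qquad D(x)=\dist(x,[o_1,o_2]).
$$
For $i\in\Z^d$, $N_i$ is the number of specular points over the cube $I_i=i+[0,1)^d$, and $N_i[g]$ is the sum of $g(X)$ over these points. We write $\pi_l$ for the projection on the $l$-th Wiener chaos and $\pi_{\ge l}=\sum_{j\ge l}\pi_j$. The positive constants $c,C$ vary from line to line and do not depend on $P_1,P_2$. The notation $A\asymp B$ means $cB\le A\le CB$.

\section{Rice formulas and other tools}\label{tools}
Let $m$ be any $\mathcal C^2$ map from an open set $O\subset\R^{d+1}$ to $\R^d$, and put
$$
K=\partial_xm+(\partial_wm)\,m^T .
$$
For a Gaussian field $U$, the solutions $X=(x,U(x))$ of $\nabla U(x)=m(x,U(x))$ are the zeros of the \emph{Gaussian} field
$$
(x,w)\mapsto\big(U(x)-w,\ \nabla U(x)-m(x,w)\big).
$$
At a zero its Jacobian is $J(X)=\det(\nabla^2U(x)-K(X))$, up to sign. Theorem 6.2 and Proposition 6.5 of \cite{AW}, applied on the set of $n$-tuples with distinct $x_1,\dots,x_n$, give the following.

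\begin{prop}[Rice formula]\label{rice}
Let $U$ have $\mathcal C^3$ paths, and assume that $(U(x_\nu),\nabla U(x_\nu))_{\nu\le n}$ has a density $p^U_{x_1,\dots,x_n}$ whenever the $x_\nu$ are distinct. Almost surely $J\ne0$ at every solution. For Borel $g\ge0$,
$$
\E\sum g(X_1,\dots,X_n)=\int_{O^n}g\ \E\Big(\prod_\nu|J(X_\nu)|\ \Big|\ \mathbf y\Big)\,p^U_{x_1,\dots,x_n}(\mathbf y)\,dX_1\cdots dX_n .
$$
The sum runs over $n$-tuples of distinct solutions, and the condition is that $(U(x_\nu),\nabla U(x_\nu))_\nu$ equals $\mathbf y=(w_\nu,m(X_\nu))_\nu$.
\end{prop}

For $n=1$ and $U=W$ the right-hand side is $\int g\,p\,d\Lambda$, where
$$
d\Lambda=|\det(M-K(x,w))|\,dx\,dw\,dM,\qquad z=(w,m(x,w),M).
$$

\begin{prop}[Kergin interpolation \cite{Ker,Mic}]\label{kergin}
To any $n+1$ nodes in a closed cube, not necessarily distinct, there corresponds a bounded linear projector $\Pi$ from the $\mathcal C^n$ functions on the cube onto the polynomials of degree at most $n$. At a node repeated $j$ times, $\Pi g$ and $g$ have the same derivatives of order less than $j$. Moreover, $\Pi g$ depends continuously on the nodes, and $\|\Pi\|$ is bounded uniformly in them.
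\end{prop}

\begin{prop}[Normal limits in a chaos \cite{NP,PT}]\label{fourth}
Consider a sequence in the $l$-th chaos, $l\ge2$, with convergent variances. It is asymptotically normal if and only if the contractions of orders $1,\dots,l-1$ of its kernel with itself tend to $0$ in norm. Finitely many asymptotically normal sequences lying in different chaoses, the first included, converge jointly to independent normal variables.
\end{prop}

\begin{prop}[Finite range of dependence \cite{CS}]\label{chenshao}
Let $(Y_i)_{i\in\Z^d}$ be centered and $n$-dependent, with $\Var\sum Y_i=1$. The Kolmogorov distance between $\sum Y_i$ and $N(0,1)$ is at most $C(n,d)\sum\E|Y_i|^3$.
\end{prop}

\section{Specular points without approximation}\label{secmain}
From now on $m$ is given by (\ref{exact}) on $O=\{s\ne0\}$, and (H1) is assumed.

\subsection{Expectation}
Put $a=|Q-X|=|s|(1+|m|^2)^{1/2}$ and $b=2r_1r_2/(r_1+r_2)$. Then $e_1+e_2=2(Q-X)/b$. So $a=b\cos\vartheta$, where $2\vartheta$ is the angle between $e_1$ and $e_2$, and
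$$
|s|\le a\le b\le2\min(r_1,r_2).
$$
We have $Q=P_1+t(P_2-P_1)$ with $t=r_1/(r_1+r_2)$, and
$$
\nabla t=\frac{(1-t)\nabla r_1-t\nabla r_2}{r_1+r_2},\qquad |P_2-P_1|\le r_1+r_2 .
$$
Hence $X\mapsto Q$ is $1$-Lipschitz, and its derivatives of each order are uniformly bounded where $|s|$ is bounded below. It fixes the points of $[P_1,P_2]$, so that
\begin{equation}\label{adist}
\dist(X,[P_1,P_2])\le a\le2\dist(X,[P_1,P_2])\le2(D(x)+H+|w|).
\end{equation}
Differentiating $sm=x-q$, we get for $1\le|\alpha|\le3$
\begin{equation}\label{deriv}
|\partial^\alpha m|+|\partial^\alpha(1/s)|\le C_T/|s|\qquad\text{on }\{|m|\le T,\ |s|\ge1/T\}.
\end{equation}

The level set of $r_1+r_2$ through $X\in O$ is an ellipsoid. Near $X$ it is the graph of a function with gradient $m$ and Hessian $K$. In particular $K$ is symmetric. The function $r_1+r_2$ has Hessian $\sum_j(\mathrm{Id}-e_je_j^T)/r_j$ and a gradient of length $2a/b$. The tangential components of $e_1$ and $e_2$ are opposite and have length $\sin\vartheta$. So the principal curvatures are $1/a$, with multiplicity $d-1$, and $\cos^2\vartheta/a\le1/b$. The eigenvalues of $K$ are at most $(1+|m|^2)^{3/2}$ times these in absolute value. Hadamard's inequality gives
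\begin{equation}\label{det}
|\det(M-K)|\le(1+\|M\|)^d(1+|m|^2)^{3d/2}(1+1/a)^{d-1}(1+1/b).
\end{equation}

All our estimates will be expressed with the weights
$$
\omega_i[g]=\int_{x\in I_i}g\,e^{-c_0|z|^2}d\Lambda,\qquad\omega_i=\omega_i[1].
$$
The constant $c_0>0$ depends only on the law of $W$. We take it so small that $Ce^{-c_0|z|^2}$ bounds both $\sqrt{p(z)}$ and the densities of $(G,\nabla G,\nabla^2G)(x)$, $x\in I_0$, for the polynomials $G$ of Lemma \ref{mom}.

\begin{lem}\label{geo}
\begin{itemize}
\item[(i)] For $\tau\ge0$, $\ \omega_i[\1_{|w|\ge\tau}]\le Ce^{-c\tau^2-cD(i)/H}$.
\item[(ii)] Let $E_T$ be the set where $|w|\ge T$, $|m|\ge T$ or $|s|\le1/T$. Then $\omega_i[\1_{E_T}]\to0$ as $T\to\infty$, uniformly in $i,P_1,P_2$.
\item[(iii)] There is a subset of $O$ of measure at least $cV$ on which $|w|+|m|+\|K\|\le C$.
\end{itemize}
\end{lem}

\emph{Proof.} Let $\sigma$ be the distance from $X$ to a line through $P_1$ and $P_2$. By (\ref{adist}) and (\ref{det}), integration in $M$ leaves a density at most
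$$
Ce^{-c(w^2+|m|^2)}F(X),\qquad F=(1+1/\sigma)^{d-1}(1+1/r_1+1/r_2).
$$
The function $F$ is bounded where $\sigma\ge1$. In cylindrical coordinates around the line, the volume element contains the factor $\sigma^{d-1}$. So for $\varepsilon\le1$ the integral of $F$ over the part of any unit cube of $\R^{d+1}$ where $\sigma\le\varepsilon$ is at most $C\varepsilon\log(2/\varepsilon)$. Now (i) follows from $D(x)\le|s||m|\le H(1+w^2+|m|^2)$. Statement (ii) follows because $|s|\le1/T$ forces $|m|\ge\sqrt T$ or $\sigma\le2/\sqrt T$.

For (iii), take the set where $-2\le w\le-1$, $D(x)\le H$ and $|x-o_1|\ge R/4$. Its measure is at least $cV$. On it $r_1\ge R/4$ and $r_1+r_2\le CR$, so $s\ge1+ch_2\ge cH$. Then $m$ is bounded by (\ref{adist}), and $K$ by (\ref{deriv}). \findem

For each $c>0$ and all $A\ge0$ we have
\begin{equation}\label{sum}
\sum_{D(i)\ge AH}e^{-cD(i)/H}\le Ce^{-cA/2}V .
\end{equation}
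Since $\E S=\int p\,d\Lambda$, parts (i) and (iii) of the lemma give
\begin{equation}\label{mean}
\E S\asymp V .
\end{equation}

\subsection{Higher moments in a cube}
The Rice integrand of order two is hard to estimate near $[P_1,P_2]$. We compare it instead with the integrand for a random polynomial. This device is due to Gass and Stecconi \cite{GS}, who used it for zeros and critical points. Its advantage here is that the comparison does not involve $m$, so it is uniform in $P_1,P_2$.

\begin{lem}\label{mom}
Let $n\in\{2,3\}$ and let $W$ have $\mathcal C^{2n}$ paths. There is a Gaussian polynomial $G$, whose law depends only on $n$ and on that of $W$, such that for $g\ge0$
\begin{equation}\label{compare}
\E\sum\nolimits^Wg(X_1,\dots,X_n)\le C\,\E\sum\nolimits^Gg(X_1,\dots,X_n).
\end{equation}
The sums run over $n$-tuples of distinct specular points over $I_0$, of $W$ and of $G$ respectively. Consequently, for $0\le g\le1$,
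\begin{equation}\label{moment}
\E\big(N_i[g]^n\big)\le C\omega_i[g].
\end{equation}
\end{lem}

\emph{Proof.} Given $x_1,\dots,x_n\in\overline{I_0}$, let $\Pi_\nu$ be the Kergin projector with $x_\nu$ repeated three times and each other point twice. Every non-zero linear form in $\Pi_\nu W$ is a non-zero compactly supported distribution applied to $W$. So $\Pi_\nu W$ is a non-degenerate Gaussian vector in the space of polynomials of degree at most $2n$. Its covariance is continuous in the nodes, which range over a compact set. Its density is therefore at most $C$ times that of a fixed polynomial $G$ of degree $2n$, with independent centered normal coefficients of large variance.

Let the $x_\nu$ be distinct. The polynomial $\Pi_\nu W$ has the same values and gradients as $W$ at all these points, and the same Hessian at $x_\nu$. Integrate the inequality between the densities over the affine space of polynomials whose values and gradients equal $\mathbf y$. This gives
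$$
p^W(\mathbf y)\,\E^W\big(|J(X_\nu)|^n\,\big|\,\mathbf y\big)\le C\,p^G(\mathbf y)\,\E^G\big(|J(X_\nu)|^n\,\big|\,\mathbf y\big).
$$
Under the conditional law of $G$, the $J(X_\nu)$ are polynomials of degree at most $d$ in a standard Gaussian vector of bounded dimension. For such polynomials $\prod_\nu\|J_\nu\|_{L^n}\le C\,\E\prod_\nu|J_\nu|$. This follows from homogeneity and compactness, since a product of non-zero polynomials is non-zero. With H\"older's inequality on the side of $W$, we conclude that the Rice integrand of $W$ is at most $C$ times that of $G$. This proves (\ref{compare}).

Almost surely the specular points of $G$ are non-degenerate. Each gives an isolated point of the real algebraic set in the variables $(x,r_1,r_2)$ defined by $r_j^2=|P_j-(x,G(x))|^2$ and by (\ref{exact}) with denominators cleared. By Milnor's bound on the number of components of such a set \cite{Mil}, there are at most $C(n,d)$ of them. Thus, for $0\le g\le1$,
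$$
\E\sum\nolimits^Gg(X_1)\cdots g(X_n)\le C\,\E\sum\nolimits^Gg(X_1)\le C\omega_0[g].
$$
Expanding $N_0[g]^n$ into sums over tuples of distinct points gives (\ref{moment}) for $i=0$. The general case follows by translating $P_1$ and $P_2$. \findem

\begin{lem}\label{compact}
As $P_1,P_2$ vary, the random variables $N_0$ form a relatively compact subset of $L^2(\P)$.
\end{lem}

\emph{Proof.} Let $\chi$ be smooth, with $\1_{[-1,1]}\le\chi\le\1_{[-2,2]}$, and set
$$
g_T=\chi(w/T)\,\chi(|m|/T)\,\chi(1/(Ts)),\qquad m_T=g_{2T}\,m .
$$
Both are extended by $0$ outside $O$. By (\ref{moment}) and Lemma \ref{geo}(ii), $N_0-N_0[g_T]\to0$ in $L^2$ as $T\to\infty$, uniformly in $P_1,P_2$. It is therefore enough to treat $N_0[g_T]$ for fixed $T$. This variable is the sum of $g_T$ over the solutions of $\nabla W=m_T(x,W)$ in $I_0$.

By (\ref{deriv}), $(g_T,m_T)$ is bounded in $\mathcal C^3(\R^{d+1})$. Any sequence of positions thus has a subsequence along which $(g_T,m_T)\to(g_*,m_*)$ in $\mathcal C^2$ on compact sets. By Proposition \ref{rice}, almost surely the equation $\nabla W=m_*(x,W)$ has only non-degenerate solutions, and none on $\partial I_0$. The same holds for $G$. By the implicit function theorem, $N_0[g_T]$ converges almost surely to the sum $N_*$ of $g_*$ over the limiting solutions. Fatou's lemma gives $N_*\in L^2$.

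Split $N_0[g_T]^2$ into diagonal terms, pairs with $|x_1-x_2|>\varepsilon$, and the remaining close pairs. The expectations of the first two parts converge to their counterparts for $N_*$, by bounded convergence in Proposition \ref{rice}. By (\ref{compare}) and Milnor's bound, the expectation of the third is at most
$$
C\,\P\big(\nabla G=m_T(x,G)\text{ has two solutions in $I_0$ at distance}\le\varepsilon\big).
$$
The upper limit of this quantity along the subsequence tends to $0$ with $\varepsilon$. Hence $\limsup\E(N_0[g_T]^2)\le\E N_*^2$, and the convergence holds in $L^2$. \findem

\subsection{Variance and Central Limit Theorem}
We expand the counts in Wiener chaos, as was done for related functionals in \cite{KL,EL}. Let $Y$ belong to the first chaos. The Cameron--Martin formula and Proposition \ref{rice} give
$$
\E\big(N_i\,e^{tY-t^2\E Y^2/2}\big)=\int_{x\in I_i}p\big(z-t\,\E(YZ(x))\big)\,d\Lambda .
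$$
Comparing the coefficients of $t^l$ for all $Y$, we get
\begin{equation}\label{chaos}
\pi_lN_i=\frac{(-1)^l}{l!}\int_{x\in I_i}\big\langle\nabla^lp(z),\,{:}Z(x)^{\otimes l}{:}\big\rangle\,d\Lambda ,
\end{equation}
where the colons denote Wick products.

In coordinates in which $Z(x)$ is standard, the integrand divided by $l!$ has $L^2$ norm $p(z)(\sum_{|\alpha|=l}\mathrm{He}_\alpha(z)^2/\alpha!)^{1/2}$. This is at most $C^l\sqrt{p(z)}$ for $l\ge1$, by Cram\'er's bound $|\mathrm{He}_\alpha(z)|\le C\sqrt{\alpha!}\,e^{|z|^2/4}$ for Hermite polynomials. The correlation of two such Wick polynomials, at $x\in I_i$ and $x'\in I_j$, is at most the $l$-th power of the norm of the cross-covariance matrix of $Z(x)$ and $Z(x')$. Therefore
\begin{equation}\label{covl}
|\E(\pi_lN_i\,\pi_lN_j)|\le\big(C_1\rho(i-j)\big)^l\,\omega_i\omega_j,\qquad l\ge1 .
\end{equation}
We sum over $l$ when $C_1\rho(i-j)\le1/2$, and use the Cauchy--Schwarz inequality otherwise. For $L\ge2$ this yields
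\begin{equation}\label{cov}
|\E(\pi_{\ge L}N_i\,\pi_{\ge L}N_j)|\le C\rho(i-j)^2\Big(\|\pi_{\ge L}N_i\|_2\|\pi_{\ge L}N_j\|_2+2^{-L}\omega_i\omega_j\Big),
\end{equation}
with $C$ independent of $L$.

\begin{theo}\label{main}
Let $d\ge1$ and assume (H1) and (H2).
\begin{itemize}
\item[(a)] Uniformly over all positions $P_1,P_2$,
$$
\E S\asymp V,\qquad\Var(S-\pi_1S)\asymp V .
$$
If $\sum_v\rho(v)<\infty$, then also $\Var S\asymp V$.
\item[(b)] Along a sequence of positions,
$$
\frac{S-\E S}{\sqrt{\Var S}}\Rightarrow N(0,1)
$$
if and only if $h_1+h_2+|o_1-o_2|\to\infty$, that is, if and only if $\E S\to\infty$.
\item[(c)] If $W$ is $\delta$-dependent with $\mathcal C^6$ paths, the Kolmogorov distance between $(S-\E S)/\sqrt{\Var S}$ and $N(0,1)$ is $\asymp V^{-1/2}$.
\end{itemize}
\end{theo}

\textbf{Remarks on the statement.}
\begin{itemize}
\item One height may stay fixed while the other grows. Both may stay fixed while the horizontal distance grows. In the latter case the specular points lie along a strip of bounded width, and for $d\ge2$ the equation remains non-linear in $W$ in the limit.
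\item For $o_1=o_2$ and large heights, $\E S$ has the order of $\max(h_1,h_2)^d$. The Longuet-Higgins approximation predicts the order $\min(h_1,h_2)^d$.
\item The term $\pi_1S$ is exactly Gaussian. This is why (b) needs no bound on its variance.
\end{itemize}

\emph{Proof of the Theorem.} The mean was estimated in (\ref{mean}).

\textbf{Step 1: upper bounds.} By (\ref{cov}) and (H2), for every $\mathcal J\subset\Z^d$ and $L\ge2$,
\begin{equation}\label{block}
\Big\|\pi_{\ge L}\sum_{i\in\mathcal J}N_i\Big\|_2^2\le C\sum_{i\in\mathcal J}\Big(\|\pi_{\ge L}N_i\|_2^2+2^{-L}\omega_i^2\Big)\le C\sum_{i\in\mathcal J}e^{-cD(i)/H}.
\end{equation}
The last inequality uses (\ref{moment}) and Lemma \ref{geo}(i). By (\ref{sum}), $\Var(S-\pi_1S)\le CV$. By (\ref{covl}), $\Var\pi_1S\le CV^2$ in all cases, and $\Var\pi_1S\le CV$ if $\rho$ is summable.

\textbf{Step 2: lower bound.} We show that $\Var\pi_2S\ge cV$. As in the argument of Gass \cite{G} for critical points, the reason is that $f$ cannot be carried by the zero set of a polynomial. We need a version that is uniform in the positions.

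Take $o_1=0$, and let $\zeta(\xi)=(1,\mathrm i\xi,-\xi\xi^T)$ be the Fourier multiplier that sends $W$ to $Z$. By (\ref{chaos}),
\begin{equation}\label{second}
\Var\pi_2S=\frac12\iint|B(\xi,\xi')|^2f(\xi)f(\xi')\,d\xi\,d\xi',
\end{equation}
where
$$
B(\xi,\xi')=\int e^{\mathrm i(\xi-\xi')\cdot x}\,\nabla^2p(z)\big[\zeta(\xi),\overline{\zeta(\xi')}\big]\,d\Lambda .
$$
The function $B(\xi,\xi)$ is a polynomial of degree at most $4$, with coefficients bounded by $CV$. Its coefficient of $\xi_1^4$ is $\int_O\kappa(w,m,K)\,dx\,dw$, where
$$
\kappa(w,u,K)=\int\frac{\partial^2p}{\partial M_{11}^2}(w,u,M)\,|\det(M-K)|\,dM .
$$
The determinant is affine in $M_{11}$. Its slope $\gamma$ is a cofactor, which is non-zero for almost all values of the other entries ($\gamma=1$ if $d=1$). Two integrations by parts show that the integral in $M_{11}$ equals $2|\gamma|$ times the value of $p$ at the root. So the continuous function $\kappa$ is strictly positive, and by Lemma \ref{geo}(iii) the coefficient is at least $cV$. Thus $B(\xi,\xi)/V$ stays in a compact set of non-zero polynomials.

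Fix a bounded set $E$ of measure $|E|>0$ on which $f$ is bounded below by a positive number. By compactness there is $c_1>0$, independent of the positions, such that $|B(\xi,\xi)|\ge2c_1V$ on a subset of $E$ of measure at least $\frac34|E|$. Let
$$
\mathcal T=\{\tau\in\R^d:\ |\tau|\le\varepsilon/H,\ |\tau\cdot o_2|\le\varepsilon\},
$$
whose measure is at least $c\varepsilon^d/V$. For $\tau\in\mathcal T$ we have $|\tau\cdot x|\le\varepsilon(1+D(x)/H)$. Lemma \ref{geo}(i) and (\ref{sum}) then give, for $\xi$ in a bounded set,
\begin{equation}\label{Bcont}
|B(\xi,\xi-\tau)-B(\xi,\xi)|\le C\varepsilon V .
\end{equation}
Fix $\varepsilon$ so small that $C\varepsilon\le c_1$ and that $|E\cap(E+\tau)|\ge\frac34|E|$ whenever $|\tau|\le\varepsilon$. For each $\tau\in\mathcal T$, the integrand of (\ref{second}) at $(\xi,\xi-\tau)$ is then at least $cV^2$ on a set of $\xi$ of measure at least $|E|/2$. Integrating over $\mathcal T$ gives $\Var\pi_2S\ge cV$. This proves (a).

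\textbf{Step 3: normal convergence.} The condition in (b) is equivalent to $V\to\infty$. Assume that it holds, and fix $\varepsilon>0$. Let
$$
\mathcal J=\{i:D(i)<AH\},\qquad S_A=\sum_{i\in\mathcal J}N_i .
$$
By (\ref{block}) and (\ref{sum}) we can choose $A$ so that $\|\pi_{\ge2}(S-S_A)\|_2^2\le\varepsilon V$. Note that $|\mathcal J|\le C_AV$. By Lemma \ref{compact} and stationarity, $\|\pi_{\ge L}N_i\|_2\to0$ as $L\to\infty$, uniformly in $i,P_1,P_2$. So by (\ref{block}) we can choose $L$ with $\|\pi_{\ge L}S_A\|_2^2\le\varepsilon V$. Since $\Var S\ge cV$, the normalized count is within $C\sqrt\varepsilon$ in $L^2$ of
\begin{equation}\label{approx}
\frac1{\sqrt{\Var S}}\Big(\pi_1S+\sum_{2\le l<L}\pi_lS_A\Big).
\end{equation}

Fix $l\ge2$, and let $\mathcal A$ be the symmetric matrix $(\rho(i-j))_{i,j\in\mathcal J}$. The $\omega_i$ and $\rho$ are bounded. By (\ref{chaos}), the contraction of order $1\le j\le l-1$ of the kernel of $\pi_lS_A$ therefore has squared norm at most
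$$
C_l\sum_{i_1,\dots,i_4\in\mathcal J}\rho(i_1-i_2)^j\rho(i_2-i_3)^{l-j}\rho(i_3-i_4)^j\rho(i_4-i_1)^{l-j}\le C_l\,\mathrm{tr}\,\mathcal A^4 .
$$
By (H2), $\mathrm{tr}\,\mathcal A^2\le C|\mathcal J|$. For every $n$,
$$
\|\mathcal A\|\le\max_i\sum_{j\in\mathcal J}\rho(i-j)\le\sum_{|v|\le n}\rho(v)+|\mathcal J|^{1/2}\Big(\sum_{|v|>n}\rho(v)^2\Big)^{1/2}.
$$
Hence $\|\mathcal A\|^2=o(V)$ and $\mathrm{tr}\,\mathcal A^4=o(V^2)$. By Proposition \ref{fourth}, (\ref{approx}) is asymptotically normal along every subsequence on which the variances of its terms converge. The limit has standard deviation within $C\sqrt\varepsilon$ of $1$. Letting $\varepsilon\to0$ proves the convergence in (b).

\textbf{Step 4: the converse and the rate.} Since $S$ takes integer values, Chebyshev's inequality shows that it has an atom of mass at least $c/(1+\sqrt{\Var S})$. If $V$ is bounded along a subsequence, so is $\Var S$, and normal convergence fails. The same atom gives the lower bound in (c). The upper bound follows from Proposition \ref{chenshao}, because $\sum_i\E N_i^3\le CV$ by (\ref{moment}). \findem

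\subsection{Slowly decaying covariances}
Hypothesis (H2) holds if $\rho(v)=O(|v|^{-\beta})$ with $\beta>d/2$. To see that this exponent is the right one we use a spectral singularity away from the origin, in the spirit of Rosenblatt \cite{Ros}.

\begin{prop}
For each $\beta<d/2$ there is a field with $\mathcal C^\infty$ paths and $\rho(v)=O(|v|^{-\beta})$ such that, for $P_1=P_2=(0,h)$ and $h\to\infty$, $(S-\E S)/\sqrt{\Var S}$ does not converge to $N(0,1)$.
\end{prop}

\emph{Proof.} We may assume $\beta>d/3$. Let $\xi_0=(2,0,\dots,0)$, and with $\chi$ as above let
$$
f(\xi)=\sum_\pm\chi(2|\xi\pm\xi_0|)\,|\xi\pm\xi_0|^{\beta-d}.
$$
The paths are smooth and $\rho(v)=O(|v|^{-\beta})$. Since $\sum\rho^3<\infty$, the argument of Step 1 gives $\|\pi_{\ge3}S\|_2^2=O(h^d)$. By (\ref{covl}), $\Var\pi_2S=O(h^{2d-2\beta})$.

Here $m=x/(h-w)$ and $K=(\mathrm{Id}+mm^T)/(h-w)$. In (\ref{chaos}) with $l=1$, the region $|w|>h/2$ contributes $o(1)$ in total, by Lemma \ref{geo}(i). The rest of $\pi_1S$ has the form $\int\langle\psi_h(x/h),Z(x)\rangle dx$, with $\psi_h$ bounded in the Schwartz space. Since $f$ is supported in $1\le|\xi|\le3$, we get $\Var\pi_1S\to0$.

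After the substitution $x=(h-w)u$,
$$
h^{-d}B(\xi_0,\xi_0)\to\int\nabla^2p(z)\big[\zeta(\xi_0),\overline{\zeta(\xi_0)}\big]\,|\det M|\,dz=16\iint\kappa(w,u,0)\,dw\,du>0,
$$
because the terms with a derivative in $w$ or $u$ integrate to zero. By (\ref{Bcont}), $\mathrm{Re}\,B\ge ch^d$ on $E\times E$, where $E$ is the ball with center $\xi_0$ and radius $\varepsilon/h$, for a small fixed $\varepsilon$. Testing on $\1_E$, the operator with kernel $B$ on $L^2(f\,d\xi)$ has norm at least $ch^d\int_Ef\ge ch^{d-\beta}$.

So $\Var\pi_2S\asymp h^{2d-2\beta}$, and the other chaoses are negligible. The norm of the contraction of a second order kernel is at least the square of its operator norm. After normalization it does not tend to $0$, and Proposition \ref{fourth} concludes the proof. \findem

\section{Large heights}\label{secLH}
\subsection{Equivalents of the expectation and of the variance}
Let $N_v^u$ be the number of solutions of $\nabla W(x)=u$ in $I_v$, so that $\E N_v^u=\mu\,p_1(u)$. Put
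$$
\theta(u)=\sum_{v\in\Z^d}\E\big(\pi_{\ge2}N_0^u\ \pi_{\ge2}N_v^u\big).
$$
Suppose that, along a sequence of positions and of points $x\in I_i$, we have $s(x,0)\to\infty$ and $m(x,0)\to u$. Since $Q$ is Lipschitz, and by (\ref{deriv}), $m(i+\cdot,\cdot)\to u$ in $\mathcal C^1$ on compact sets. Translate $P_1,P_2$ so that $i=0$. Then, for each $v$,
\begin{equation}\label{local}
N_v\to N_v^u\qquad\text{almost surely and in }L^2 .
\end{equation}
The first convergence holds because the limiting solutions are non-degenerate and avoid $\partial I_v$. The second follows by Lemma \ref{compact}.

Every $u$ arises in this way: take $P_1=P_2=(0,h)$ and $x=hu$, so that $D(x)/H\to|u|$. The bounds (\ref{moment}) and (\ref{cov}) pass to the limit. They show that the series defining $\theta$ converges uniformly and that $|\theta(u)|\le Ce^{-c|u|}$. The $N_0^u$ lie in a compact subset of $L^2$ and are continuous in probability with respect to $u$. So $\theta$ is continuous.

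\begin{theo}\label{equiv}
Assume (H1) and (H2). As $h_2\to\infty$, uniformly in $h_1\le h_2$, $o_1$ and $o_2$,
$$
\E S\sim\mu\int_{\R^d}p_1(m(x,0))\,dx,\qquad\Var(S-\pi_1S)\sim\int_{\R^d}\theta(m(x,0))\,dx .
$$
If $\sum_v\rho(v)<\infty$, the second integral is also an equivalent of $\Var S$.
\end{theo}

\emph{Proof.} For $x\in I_i$ put $\psi(x)=\sum_j\E(\pi_{\ge2}N_i\,\pi_{\ge2}N_j)$, so that $\Var(S-\pi_1S)=\int\psi$. By (\ref{cov}), and since $|m(x,0)|\ge D(x)/H$,
$$
|\psi(x)|+|\theta(m(x,0))|\le Ce^{-cD(x)/H}.
$$
Let $E_A=\{D(x)\le AH,\ |x-o_1|\ge R/A\}$, whose measure is at most $C_AV$. The integral of the last bound outside $E_A$ is at most $C(e^{-cA}+1/A)V$.

On $E_A$ we have $s(x,0)\ge h_2r_1/(r_1+r_2)\ge c_Ah_2$, and so $|m(x,0)|\le C_A$ by (\ref{adist}). Arguing along subsequences, (\ref{local}) and (\ref{cov}) show that $\psi(x)-\theta(m(x,0))\to0$ uniformly on $E_A$. Letting $A\to\infty$, we find that the two integrals differ by $o(V)$. By Theorem \ref{main}(a) they are equivalent. The same argument with $\psi(x)=\E N_i$ gives the mean.

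If $\rho$ is summable, the argument also applies to $\pi_1$, by (\ref{covl}). By (\ref{chaos}), $\pi_1N_v^u$ is the integral over $I_v$ of a linear form in $(\nabla W,\nabla^2W)$, since $\int\partial_wp\,dw=0$. The covariance of this form is a combination of derivatives of $\Gamma$ of orders $2$ to $4$, and so has integral zero. Hence $\sum_v\E(\pi_1N_0^u\,\pi_1N_v^u)=0$ and $\Var\pi_1S=o(V)$. \findem

\subsection{Validity of the Longuet-Higgins approximation}
Put $\theta_0=\int\theta(u)\,du$. Theorems \ref{main} and \ref{equiv} with $P_1=P_2$ show that $\theta_0>0$. The proof of Theorem \ref{equiv} also applies to $m=kx$, which has no singularity and whose weights are at most $Ce^{-ck|i|}$. For summable $\rho$ it gives $k^d\Var SP_2\to\theta_0$. So for $d=1$ this is the constant in (\ref{old}).

\begin{cor}\label{LHcor}
Let $d\le3$ and $o_1=o_2=0$. Assume (H1) and $\sum_v\rho(v)<\infty$. As $k\to0$,
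$$
\frac{S-\mu k^{-d}}{\sqrt{\theta_0k^{-d}}}\Rightarrow N(0,1)\qquad\text{if and only if}\qquad h_2-h_1=o\big(h_2^{1-d/4}\big).
$$
\end{cor}

\emph{Proof.} Write $h_1=h(1-\varepsilon)$ and $h_2=h(1+\varepsilon)$, so that $1/k=h(1-\varepsilon^2)$. The vector $m(x,0)$ has the direction of $x$ and length
$$
v=\tan\Big(\tfrac12\arctan\frac{|x|}{h_1}+\tfrac12\arctan\frac{|x|}{h_2}\Big).
$$
This is an increasing bijection of $(0,\infty)$, whose inverse we write as $|x|=h\,t(v)$. The addition formula gives $(v-t)(1+vt)=\varepsilon^2v$. Hence
\begin{equation}\label{tv}
t-(1-\varepsilon^2)v=\varepsilon^2\frac{v^2t}{1+vt},\qquad v-\frac1v\le t\le v .
\end{equation}
Integration by parts along each half-line gives
$$
\int p_1(m(x,0))\,dx=\frac{h^d}d\int_{S^{d-1}}\int_0^\infty t(v)^d\,\big(-\partial_vp_1(v\mathbf e)\big)\,dv\,d\mathbf e .
$$
With $(1-\varepsilon^2)v$ in place of $t(v)$, the right-hand side would be $k^{-d}$. Since $-\partial_vp_1(v\mathbf e)>0$, (\ref{tv}) yields
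\begin{equation}\label{bias}
\int p_1(m(x,0))\,dx-k^{-d}\asymp\varepsilon^2h^d,\qquad0\le\varepsilon<1 .
\end{equation}
If $\varepsilon$ is bounded below along a subsequence, then $\E S-\mu k^{-d}\ge ch^d$ by Theorem \ref{equiv}, while $\Var S=O(h^d)$. The ratio in the statement then tends to $+\infty$ in probability. So we may assume $\varepsilon\to0$. In that case $\Var S\sim\theta_0k^{-d}$, by Theorem \ref{equiv} and dominated convergence.

We need the mean more precisely. It equals $\int_O\Psi(w,m,K)\,dx\,dw$, where
$$
\Psi(w,u,K)=\int p(w,u,M+K)\,|\det M|\,dM .
$$
The function $\Psi$ is smooth, and each of its derivatives is bounded by $C(1+\|K\|)^de^{-c(w^2+|u|^2)}$. Since $\nabla W(0)$ is independent of $(W(0),\nabla^2W(0))$, we have $\Psi(-w,u,-K)=\Psi(w,u,K)$.

The region $|w|>h/4$ is exponentially negligible by Lemma \ref{geo}(i). Elsewhere put $x=hy$ and $\tau=1/h$. The integrand becomes
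$$
\Psi\big(w,\ m^0(y,\tau w),\ \tau K^0(y,\tau w)\big),
$$
where $m^0,K^0$ correspond to the heights $1\pm\varepsilon$. For $\varepsilon\le1/2$ and $|\tau w|\le1/4$ we have $|m^0|\ge|y|/2$, and the derivatives of $m^0$ are $O(1+|y|)$. The expression is unchanged under $(\tau,w)\mapsto(-\tau,-w)$. So its first order Taylor term in $\tau$ is odd in $w$ and integrates to zero. Therefore
$$
\E S=\mu\int p_1(m(x,0))\,dx+O(h^{d-2}).
$$
For $d\le3$ the error is $o(h^{d/2})$. By (\ref{bias}) and Theorem \ref{main}(b), the stated convergence holds exactly when $\varepsilon^2h^{d/2}\to0$. \findem

\subsection{A numerical comparison}
Let $d=1$ and $\Var W'(0)=1$. By (\ref{tv}), the relative excess of the limiting mean over $\mu/k$ is, to first order in $\varepsilon^2$,
$$
\varepsilon^2\,\E\frac{\xi^4}{1+\xi^2}\approx0.656\,\varepsilon^2,\qquad\xi\sim N(0,1).
$$
For heights $90$ and $110$ and $\Var W''(0)=3$, one has $\mu/k\approx136.8$, and the corrected value is $137.7$. These agree with the two values obtained numerically in Section 5 of \cite{ALW}.

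\section{Application to shadowing}\label{secshadow}
A specular point $X=(x,W(x))$ is \emph{visible} if the open segments $(X,P_1)$ and $(X,P_2)$ lie strictly above the surface. It is \emph{$n$-visible} if this holds for the parts of the segments at horizontal distance at most $n$ from $x$. We write $S^{\rm vis}$ and $S^{(n)}=\sum_iN_i^{(n)}$ for the corresponding counts, so that $S^{(n)}\downarrow S^{\rm vis}$.

In this section $P_j=\lambda P_j^0$ and $\lambda\to\infty$, where the points $P_j^0=(o_j^0,h_j^0)$ are fixed and $h_j^0>0$. Constants may depend on $P_1^0,P_2^0$.

\begin{lem}\label{trunc}
If $W$ is $\delta$-dependent, then for $\lambda\ge1$ and integers $n>\delta+\sqrt d$,
$$
\Var(S^{(n)}-S^{\rm vis})\le C\lambda^de^{-cn^{2/3}}.
$$
\end{lem}

\emph{Proof.} Suppose that a point over $I_i$ is $n$-visible but not $(n+1)$-visible. Then there are $j$ and $y$ with $n<|y-x|\le n+1$ and
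$$
W(y)\ge(1-t)W(x)+th_j,\qquad t=|y-x|/|o_j-x|\in(0,1).
$$
So $|W(x)|+|W(y)|\ge th_j\ge2\tau$, where $\tau=cn/(1+|i|/\lambda)$. Hence
$$
0\le N_i^{(n)}-N_i^{(n+1)}\le N_i[\1_{|w|\ge\tau}]+N_i\1_E ,
$$
where $E$ is the event that $|W(y)|\ge\tau$ for some $y$ with $\delta\le\dist(y,I_i)\le n+1$. This event is independent of $N_i$. Its probability is at most $Cn^de^{-c\tau^2}$, by the Gaussian tail of the supremum over a unit cube. By (\ref{moment}) and Lemma \ref{geo}(i),
$$
\sum_i\E\big(N_i^{(n)}-N_i^{(n+1)}\big)^2\le Cn^d\sum_i\exp\Big(-c\frac{|i|}\lambda-\frac{cn^2}{(1+|i|/\lambda)^2}\Big)\le C\lambda^dn^de^{-cn^{2/3}}.
$$
The summands $N_i^{(n)}-N_i^{(n+1)}$ are $Cn$-dependent, so $\Var(S^{(n)}-S^{(n+1)})$ is at most $Cn^d$ times this bound. Adding the standard deviations proves the lemma. \findem

\begin{theo}\label{shadow}
Let $d\ge1$ and let $W$ be $\delta$-dependent with $\mathcal C^4$ paths. There is $\sigma>0$ such that, as $\lambda\to\infty$,
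$$
\Var S^{\rm vis}\sim\sigma^2\lambda^d,\qquad\frac{S^{\rm vis}-\E S^{\rm vis}}{\sigma\lambda^{d/2}}\Rightarrow N(0,1).
$$
\end{theo}

The proof truncates the range of the interaction and bounds the variance from below by a local modification of the surface. This scheme is familiar in geometric probability, see Penrose and Yukich \cite{PY}.

\medskip
\emph{Proof of the Theorem.} \textbf{Step 1: convergence.} Fix $n$, and let $i/\lambda\to y\notin\{o_1^0,o_2^0\}$. Then (\ref{local}) applies, with some slope $u=u(y)$. The two rays have limiting horizontal directions $\mathbf v_j$ and slopes $\gamma_j=h_j^0/|o_j^0-y|$. In the limit, $n$-visibility of a solution of $\nabla W(x)=u$ means
$$
\max_{0\le t\le n}\frac{W(x+t\mathbf v_j)-W(x)}t<\gamma_j,\qquad j=1,2 .
$$

Almost surely the maximum does not equal $\gamma_j$ at any solution. Indeed, at $t=0$ the quotient is $u\cdot\mathbf v_j<\gamma_j$, since the ray makes an acute angle with the upward normal. Equality at some $0<t<n$ would give a zero of
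$$
(x,t)\mapsto\big(\nabla W(x)-u,\ \ W(x+t\mathbf v_j)-W(x)-\gamma_jt,\ \ \mathbf v_j\cdot\nabla W(x+t\mathbf v_j)-\gamma_j\big).
$$
This $\mathcal C^1$ field has a locally bounded density and more components than parameters, so almost surely it has no zero (\cite{AW}, Proposition 6.11). For $t=n$, use the first $d+1$ components in the same way.

So, after translation, the $N_{i+v}^{(n)}$ converge almost surely for each $v$. They converge in $L^2$ as well, because $N_i^{(n)}\le N_i$ and the $N_i^2$ are uniformly integrable by Lemma \ref{compact}. The variables $N_i^{(n)}$ have a fixed range of dependence, and $\E N_i^2\le Ce^{-c|i|/\lambda}$. By dominated convergence in $y$, $\lambda^{-d}\Var S^{(n)}$ has a limit $\sigma_n^2$.

Discard the cubes with $|i|>A\lambda$, and replace the other $N_i^{(n)}$ by $\min(N_i^{(n)},A)$. The resulting error has variance at most $\varepsilon(A)\lambda^d$, where $\varepsilon(A)\to0$ as $A\to\infty$. Proposition \ref{chenshao}, applied to what remains, then gives
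$$
\lambda^{-d/2}(S^{(n)}-\E S^{(n)})\Rightarrow N(0,\sigma_n^2).
$$
By Lemma \ref{trunc}, $\sigma_n$ has a limit $\sigma$, with
\begin{equation}\label{sigman}
|\sigma-\sigma_n|\le Ce^{-cn^{2/3}} .
\end{equation}
The same lemma shows that both assertions of the theorem hold, provided that $\sigma>0$.

\textbf{Step 2: positivity.} By (\ref{sigman}) it suffices to prove $\sigma_n^2\ge cn^{-d}$ with $c$ independent of $n$.

Fix a closed ball $\mathcal B_0$ disjoint from $[o_1^0,o_2^0]$. There is $\varepsilon>0$ with the following property. For $x_0\in\lambda\mathcal B_0$ and $(x-x_0,w)$ in any fixed bounded set, once $\lambda$ is large, we have $|m(x,w)|\ge2\varepsilon$, both rays from $(x,w)$ rise with slope at least $4\varepsilon$, and
\begin{equation}\label{length}
r_1+r_2=\text{constant}+\beta\,\big(u\cdot(x-x_0)-w\big)+o(1).
\end{equation}
Here $\beta\ge c$ and $|u|\le C$ depend only on $x_0/\lambda$.

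Let $x_0$ run over the points of a grid of mesh $4(n+\delta)$ in $\lambda\mathcal B_0$. For large $\lambda$ there are at least $c(\lambda/n)^d$ of them. The variables $W(x_0)$ are independent, and Gaussian regression gives
$$
W=\widetilde W+\sum_{x_0}W(x_0)\,\Gamma(\cdot-x_0)/\Gamma(0),
$$
with $\widetilde W$ independent of all of them. A ball of radius $n$ meets the support of at most one term of the sum. Given $\widetilde W$, the count $S^{(n)}$ is therefore a constant plus a sum of functions of the separate variables $W(x_0)$. Let $W^*$ be the surface obtained by replacing one of them, $W(x_0)$, by an independent copy $\xi$. Since the counts are integers,
\begin{equation}\label{resample}
\Var S^{(n)}\ge\frac12\sum_{x_0}\P\big(S^{(n)}(W^*)\ne S^{(n)}(W)\big).
\end{equation}

Choose a large constant $t$, and then a large constant $n_1>\delta$, both independent of $n$. Consider the event on which $t\le\xi\le t+1$ and
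$$
|W(x)|\le\varepsilon(1+|x-x_0|)\ \text{ for all }x,\qquad|\nabla W(x)|\le\varepsilon\ \text{ for }|x-x_0|\le n_1 .
$$
Almost surely $W(x)=o(|x|)$ at infinity. The conditions on $W$ thus define a ball centered at the origin of a separable Banach space carrying the centered Gaussian law of $W$. Such a ball has positive measure. So the event has a positive probability, which does not depend on $x_0$, $n$ or $\lambda$.

On this event $W^*=W$ outside the interior of $\mathcal B=\{|x-x_0|\le\delta\}$, and both surfaces have height at most $t+C$ on $\mathcal B$. For large $\lambda$ the following hold.
\begin{itemize}
\item $W$ has no specular point with $|x-x_0|\le n_1$, since there $|\nabla W|<|m|$.
\item The specular points with $|x-x_0|>n_1$ are the same for $W$ and $W^*$, and so is their $n$-visibility. This is clear if $|x-x_0|>n+\delta$. Otherwise, a ray that passes over $\mathcal B$ does so at height at least
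$$
-\varepsilon(1+|x-x_0|)+4\varepsilon(|x-x_0|-\delta)>t+C .
$$
\item $W^*$ has an $n$-visible specular point over $\mathcal B$. To see this, let $X=(x,W^*(x))$ minimize $r_1+r_2$ on the graph of $W^*$ over $\mathcal B$. Since $W^*(x_0)=\xi\ge t$, (\ref{length}) gives $W^*(x)\ge t-C$. So $x$ is interior to $\mathcal B$, and $X$ is specular. The two open segments start above the surface. They lie inside the ellipsoid through $X$, so they do not meet the graph over $\mathcal B$. Over a point $x'\notin\mathcal B$ their height is at least $t-C+4\varepsilon|x'-x|>W^*(x')$.
\end{itemize}
Thus $S^{(n)}(W^*)>S^{(n)}(W)$ on the event, and (\ref{resample}) gives $\sigma_n^2\ge cn^{-d}$. \findem

\end{document}
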